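\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbf C}}
\newcommand\RR{{\mathbf R}}
\newcommand\NN{{\mathbf N}}
\newcommand\bn{{B^n}}
\newcommand\pbn{{\partial B^n}}
\newcommand\HH{\mathcal H}
\newcommand\WW{\mathcal W}
\newcommand\PP{\mathcal P}
\newcommand\EE{\mathcal E}
\newcommand\DD{\mathcal D}
\newcommand\LL{\mathcal L}
\newcommand\Hh{$H$-harmonic }
\renewcommand\Re{\operatorname{Re}}
\newcommand\FF[5]{{}_#1\!F_#2\Big(\begin{matrix}#3\\#4\end{matrix}\Big|#5\Big)}
\newcommand\GG[2]{\Gamma\Big(\begin{matrix}#1\\#2\end{matrix}\Big)}
\allowdisplaybreaks[4]

\begin{document}

\title[The $H$-harmonic Wallach set]{The Wallach set of $H$-harmonic Bergman spaces on the ball}
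\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the continuous and the discrete Wallach sets of the weighted Bergman spaces of
\Hh functions on the unit ball of $\RR^n$, for every $n>2$. For even $n$ the continuous set is
$(-n,1-n)\cup[-2,\infty)$. For odd $n$ it depends on $n$ modulo~$4$, and it is unbounded from below
exactly when $n\equiv1\pmod4$. In every dimension, the Moebius invariant Dirichlet space of Blaschke,
Engli\v s and Youssfi is the limit of an interval of reproducing kernel Hilbert spaces.
We also find the asymptotics of the norm coefficients for all complex weights, and all coincidences
among them. This answers Questions 1--3 of those authors.
\end{abstract}

\maketitle

\section{Introduction}
Let $\bn$ denote the unit ball of $\RR^n$, $n>2$. A function on $\bn$ is \Hh if it lies in the kernel of
the hyperbolic Laplacian
$$ \Delta_h=(1-|x|^2)^2\Delta+2(n-2)(1-|x|^2)\langle x,\nabla\rangle . $$
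For $s>-1$, write $\HH_s$ for the Hilbert space of those \Hh functions that are square-integrable against the
probability measure proportional to $(1-|x|^2)^s\,dx$. The decomposition $f=\sum_mf_m$ into solid
harmonics diagonalizes the norm and the reproducing kernel of $\HH_s$:
\begin{equation}\label{norm}
\|f\|_s^2=\sum_{m=0}^\infty I_m(s)\|f_m\|^2_\pbn,\qquad
K_s(x,y)=\sum_{m=0}^\infty\frac{S_m(|x|^2)S_m(|y|^2)}{I_m(s)}Z_m(x,y).
\end{equation}
Here $Z_m$ are the zonal harmonics, and $S_m$ and $I_m$ are recalled in Section~\ref{sec2}.

For holomorphic functions on the ball of $\CC^n$, the corresponding kernels $(1-\langle z,w\rangle)^{-n-1-s}$
stay positive definite on the whole half-line $s\ge-n-1$, and the Dirichlet space appears as a renormalized
limit at its endpoint; see \cite{RV}, \cite{Zhu}. The set of such parameters, the Wallach set, is a half-line
for $M$-harmonic functions as well \cite{EY}.

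The \Hh case was taken up by Blaschke, Engli\v s and Youssfi \cite{BEY}. They continued $I_m(s)$
meromorphically and proved that the residues at $s=-n$ define a Moebius invariant Dirichlet
space~$\HH_\circ$. Its uniqueness was later established in \cite{BE}, and its description by derivatives was
extended in \cite{U2}. In \cite{BEY} positivity is observed to fail below $s=-2$, and $s=-n$ appears as an
isolated point where it returns. That paper asks for the \emph{continuous Wallach set}
$$ \WW_c=\{s\in\CC:\ 0<I_m(s)<+\infty\text{ for all }m\} $$
and for the \emph{discrete Wallach sets} $\WW_d^k$, where Laurent coefficients at poles take the place of
values (Question~1). It also asks for all coincidences between the sequences belonging to two values of $s$
(Question~2), and for the behaviour of $I_m(s)$ as $m\to\infty$ (Question~3), which was known for $s>-1$
from \"Ureyen \cite{U1}.

The closest later work is that of Morav\'\i k \cite{Mo}. He expressed $I_m(s)$ by ${}_4F_3$ series, determined
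$\WW_d^k$ for $k\ge2$, and found further points of $\WW_d^1$: $1-n$ and $2-n$ for even $n$ (only the first if $n=4$),
and $-n\pm\frac12$ for odd~$n$. He also showed that $m^{s+1}I_m(s)$ has a nonzero limit, apart from exceptional
values of $s$, when $n$ is even or $s\ge1-n$. To our knowledge, neither $\WW_c$ nor $\WW_d^1$ has been
determined in any dimension.

We answer the three questions for all $n>2$. The main result is that
$$ \WW_c=(-n,1-n)\cup[-2,\infty)\qquad\text{for even }n, $$
while for odd $n$
\begin{multline*}
\WW_c=\{s\in\EE_n:\ I_1(s)>0\}\cup(-n-1,-n-\tfrac12)\\ \cup(-n,\tfrac12-n)\cup[1-n,\tfrac32-n)\cup[-2,\infty),
\end{multline*}
where
\begin{equation}\label{En}
\EE_n=\begin{cases}(2-2n,\frac52-2n), & n\equiv3\pmod4,\\[2pt]
\bigcup_{L=0}^\infty\{s\in\RR:\ 0<|s+2n-1+2L|<\frac12\},& n\equiv1\pmod4.\end{cases}
\end{equation}
The single remaining condition $I_1(s)>0$ is an explicit inequality. It holds automatically near the poles
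and for all sufficiently negative $s\in\EE_n$, but it cannot be dropped in high dimensions.
In particular, $-n$ is always the left endpoint of an interval in $\WW_c$, and $\HH_\circ$ is a true limit of
Hilbert spaces, just as in the holomorphic theory. On the other hand, for $n=5,9,13,\dots$ there are positive
definite kernels $K_s$ of infinite rank with $s$ arbitrarily negative.

The proofs rest on a three-term recurrence in $m$ for $I_m(s)$, and on a reflection formula which links $s$
with $1-2n-s$. The recurrence is a case of the difference equation of Wilson's polynomials \cite{Wi},
and we study it by the classical Sturm comparison method for difference equations (cf.~\cite{Te}).
All that is needed from these two subjects is proved below.

Section~\ref{sec2} fixes the notation. The continuation and the asymptotics are obtained in Section~\ref{sec3},
and the recurrence and the reflection formula in Section~\ref{sec4}. Sections~\ref{sec5} and~\ref{sec6} treat the
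continuous and the discrete Wallach sets. Section~\ref{sec7} returns to the Dirichlet space, and
Section~\ref{sec8} collects some remarks.

We write $A\lesssim B$ if $A/B$ is bounded from above, $A\asymp B$ if also $B\lesssim A$, and $A\sim B$ if
$A/B\to1$; the sign $\approx$ denotes a complete asymptotic expansion. Further, $\NN=\{0,1,2,\dots\}$, $(a)_j$ is the
Pochhammer symbol, and
$$ \GG{a_1,\dots,a_p}{b_1,\dots,b_q}=\frac{\Gamma(a_1)\cdots\Gamma(a_p)}{\Gamma(b_1)\cdots\Gamma(b_q)}. $$

\section{Notation and preliminaries}\label{sec2}
The following abbreviations are in force throughout:
\begin{gather*}
\nu=\frac{n-1}2,\qquad b=\frac n2-1=\nu-\frac12,\qquad \mu=m+b,\\
\sigma=s+n,\qquad s^*=1-2n-s,\qquad \sigma^*=s^*+n=1-\sigma .
\end{gather*}
Every \Hh function is a sum of terms $f_m(r\zeta)=r^mS_m(r^2)f_m(\zeta)$, where $f_m|_\pbn$ is a spherical
harmonic of degree $m$ and
$$ S_m(t)=\frac{(n-1)_m}{(\frac n2)_m}\FF21{m,-b}{m+\frac n2}t ; $$
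see \cite{St}. With $U_m(t)=t^mS_m(t)^2$, the coefficients in \eqref{norm} are
\begin{equation}\label{Im}
I_m(s)=\GG{s+1+\frac n2}{\frac n2,s+1}\int_0^1t^{\frac n2-1}(1-t)^sU_m(t)\,dt,\qquad\Re s>-1 .
\end{equation}
Note that $I_0\equiv1$ and $s+1+\frac n2=\sigma-b$. The same symbol $I_m$ is used for the meromorphic continuation.

\begin{lemma}\label{Lpos}
We have $I_m(s)>0$ for $s\ge-2$, and $I_m(s)\le1$ for $s\ge-1$. Moreover, $I_m(-1)=I_m(-2)=1$.
\end{lemma}

\begin{proof} Let $m\ge1$. Euler's integral
$$ S_m(t)=\frac{(n-1)_m}{\Gamma(m)}\int_0^1u^{m-1}(1-u)^b(1-tu)^b\,du $$
shows that $S_m$ is positive, decreasing and $C^1$ on $[0,1]$, with $S_m(1)=1$ and $S_m'(1)=-m/2$.
Thus $U_m(1)=1$ and $U'_m(1)=0$. For $h(r)=r^mS_m(r^2)$, the equation $\Delta_hf_m=0$ reads
$$ \Big(\frac{r^{n-1}h'}{(1-r^2)^{n-2}}\Big)'=\frac{m(m+n-2)r^{n-3}h}{(1-r^2)^{n-2}} . $$
Hence $h$ and $U_m$ are increasing. So $0<I_m(s)\le1$ for $s>-1$, and $I_m(s)\to1$ as $s\searrow-1$.
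An integration by parts gives
\begin{equation}\label{parts}
I_m(s)=I_m(s+1)+\GG{s+1+\frac n2}{\frac n2,s+2}\int_0^1t^{\frac n2}(1-t)^{s+1}U_m'(t)\,dt .
\end{equation}
The right-hand side is holomorphic for $\Re s>-2$ and positive for $s>-2$. As $s\searrow-2$ it tends to
$1+U'_m(1)/b=1$.
\end{proof}

We shall make much use of the sequences
$$ \chi_z(m)=\GG{m+2\nu,\ m-z}{m,\ m+2\nu+z}\quad(m\ge1),\qquad\chi_z(0)=0 . $$
By \cite[5.11.14]{NIST}, locally uniformly in $h\in\CC$,
\begin{equation}\label{fields}
\frac{\Gamma(\mu+\frac12+h)}{\Gamma(\mu+\frac12-h)}\approx\mu^{2h}\big(1+c_1(h)\mu^{-2}+c_2(h)\mu^{-4}+\dots\big).
\end{equation}
Taking $h=\nu$ and $h=-\nu-z$, we see that $\chi_z(m)$ has an expansion of the same form, in steps of $\mu^{-2}$,
with leading term $\mu^{-2z}$.

\section{Analytic continuation}\label{sec3}
Put $\kappa=\sqrt\pi/(\Gamma(\nu)\Gamma(2\nu))$ and
\begin{equation}\label{AB}
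A(s)=\kappa\,\GG{\sigma-b,\ \frac\sigma2,\ \frac\sigma2+\nu}{\frac{s+2}2,\ \frac{\sigma+1}2},\qquad
B(s)=-2\kappa\,\GG{\sigma-b,\ \frac{\sigma+1}2,\ \frac{\sigma+1}2+\nu}{\frac{s+1}2,\ \frac\sigma2}.
\end{equation}
Let $\PP$ be the set $-1-\frac n2-\NN$ if $n$ is even, and the union of this set with $-n-\NN$ if $n$ is odd.
Set $d(s)=0$ for $s\notin\PP$, $d(s)=2$ if $n$ is odd and $s\in1-2n-\NN$, and $d(s)=1$ at the other points of~$\PP$.
For a meromorphic function $F$, write
$$ F^\flat(s)=\lim_{t\to s}(t-s)^{d(s)}F(t). $$
Thus $F^\flat=F$ off $\PP$. The next theorem answers Question~3 of \cite{BEY}.

\begin{theorem}\label{Tasy}
Each $I_m$ is meromorphic on $\CC$. For every $s\in\CC$ the numbers $I^\flat_m(s)$, $A^\flat(s)$, $B^\flat(s)$
are finite, the last two do not both vanish, and as $m\to\infty$
\begin{equation}\label{asy}
I_m^\flat(s)\approx\frac{A^\flat(s)}{\mu^{s+1}}\Big(1+\sum_{j\ge1}\frac{A_j}{\mu^{2j}}\Big)
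+\frac{B^\flat(s)}{\mu^{s+2}}\Big(1+\sum_{j\ge1}\frac{B_j}{\mu^{2j}}\Big),
\end{equation}
with $A_j,B_j$ depending only on $s$ and $n$. For $s\notin\PP$, $A(s)$ vanishes if and only if $s$ is a
negative even integer.
\end{theorem}

In particular, at $s\in\PP$ the function $I_m$ has a pole of order exactly $d(s)$ for all large~$m$.
The proof uses an integral of Barnes type. Let
$$ \Phi_s(z)=4^z\,\GG{\sigma-b,\ z,\ z+\nu,\ z+2\nu,\ s+1-2z}{s+1,\ \nu,\ 2\nu,\ \sigma-b-z}. $$
This function decays exponentially in vertical strips. We write $\int_{(c)}$ for $\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}$.

\begin{lemma}\label{Lbarnes}
If $0<c<m$ and $\Re s+1>2c$, then $I_m(s)=\int_{(c)}\Phi_s(z)\chi_z(m)\,dz$.
\end{lemma}

\begin{proof} Let $w=4t/(1-t)^2$. A quadratic transformation \cite[\S15.8(iii)]{NIST} gives
$$ \FF21{m,-b}{m+\frac n2}t=(1-t)^{-m}\FF21{\frac m2,\frac m2+\nu}{m+\nu+\frac12}{-w}. $$
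Squaring by Clausen's formula \cite[16.12.2]{NIST}, we get
$$ U_m(t)=\frac{(2\nu)_m^2}{(\nu+\frac12)_m^2}\Big(\frac w4\Big)^m\FF32{m,m+\nu,m+2\nu}{2m+2\nu,m+\nu+\frac12}{-w}. $$
Insert the Barnes integral for ${}_3F_2$ \cite[16.5.1]{NIST}, shift its variable by $m$, and use
$\Gamma(2m+2\nu)=4^m(\nu)_m(\nu+\frac12)_m\Gamma(2\nu)$. The result is
$$ U_m(t)=\int_{(c)}\GG{\frac n2,\ z,\ z+\nu,\ z+2\nu}{\nu,\ 2\nu,\ z+\frac n2}\chi_z(m)\,w^z\,dz . $$
Since
$$ \int_0^1t^{\frac n2-1}(1-t)^sw^z\,dt=4^z\,\GG{z+\frac n2,\ s+1-2z}{\sigma-b-z}, $$
the claim follows from \eqref{Im} and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tasy}]
Let $\xi=\sigma/2$. For even $n$, \eqref{AB} becomes
\begin{equation}\label{ABe}
\begin{aligned}
A&=\kappa\Gamma(\sigma-b)(\xi-b)_b(\xi+\tfrac12)_b,\\
B&=-2\kappa\Gamma(\sigma-b)(\xi-b-\tfrac12)_{b+1}(\xi)_{b+1},
\end{aligned}
\end{equation}
and the polynomial parts of $A$ and $B$ have no common zero. For odd $n$,
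\begin{equation}\label{ABo}
\begin{aligned}
A&=\kappa\Gamma(\sigma-b)\frac{\Gamma(\xi)^2}{\Gamma(\xi+\frac12)^2}(\xi)_\nu(\xi+\tfrac12-\nu)_\nu,\\
B&=-2\kappa\Gamma(\sigma-b)\frac{\Gamma(\xi+\frac12)^2}{\Gamma(\xi)^2}(\xi+\tfrac12)_\nu(\xi-\nu)_\nu .
\end{aligned}
\end{equation}
In this case $A$ can vanish only at odd integers $\sigma$, and $B$ only at even ones. Both have simple poles at
$\sigma\in b-\NN$. At an integer $\sigma\le0$, $A$ has a pole and $B$ a zero if $\sigma$ is even, and the roles are
reversed if $\sigma$ is odd; this pole is simple for $\sigma>-2\nu$ and double otherwise. So for all $n$, $d(s)$ is the
larger of the orders of the poles of $A$ and $B$ at $s$, and $A^\flat,B^\flat$ never vanish together.
The zeros of $A$ off $\PP$ can be read off from the same formulas.

Now let $m\ge1$. In the strip $0<\Re z<m$, the only possible poles of $\Phi_s(z)\chi_z(m)$ are among the points
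$z_j=(s+1+j)/2$, $j\in\NN$. The residue of $-\Phi_s$ at $z_j$ is
$$ a_j(s)=\frac{(-1)^j2^{s+j}}{j!}\,\GG{\sigma-b,\ z_j,\ z_j+\nu,\ z_j+2\nu}{s+1,\ \nu,\ 2\nu,\ \frac{\sigma+1-j}2}. $$
By the duplication formula, $a_0=A$ and $a_1=B$. Also
$$ (j+1)(j+2)\,a_{j+2}=2z_j(z_j+\nu)(z_j+2\nu)(\sigma-1-j)\,a_j , $$
so $a_j$ is a polynomial multiple of $A$ for even $j$, and of $B$ for odd $j$. We claim that
\begin{equation}\label{cont}
I_m(s)=\sum_{j:\ \Re z_j<c}a_j(s)\chi_{z_j}(m)+\int_{(c)}\Phi_s(z)\chi_z(m)\,dz
\end{equation}
whenever $0<c<m$ and no $z_j$ has real part $c$. Indeed, by the residue theorem the right-hand side does not depend
on $c$. It therefore defines a meromorphic function of $s$ on $\CC$, which equals $I_m$ for $\Re s>-1$ by
Lemma~\ref{Lbarnes}.

Locally, the integral in \eqref{cont} is $\Gamma(\sigma-b)$ times a holomorphic function of $s$. Hence $I^\flat_m(s)$ is
finite, and \eqref{cont} persists with $I_m^\flat$, $a_j^\flat$, $\Phi_s^\flat$ in place of $I_m,a_j,\Phi_s$.
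Finally, for $z=c+i\tau$,
$$ \Big|\frac{\Gamma(m-z)}{\Gamma(m+2\nu+z)}\Big|
=\frac1{\Gamma(2\nu+2c)}\Big|\int_0^1u^{m-c+i\tau-1}(1-u)^{2\nu+2c-1}\,du\Big| , $$
so that $|\chi_z(m)|\le\chi_c(m)$. The integral in \eqref{cont} is thus $O(m^{-2c})$. As $c$ can be taken arbitrarily
large, \eqref{asy} follows from \eqref{fields}.
\end{proof}

\section{Recurrence and reflection}\label{sec4}
For a sequence $v=(v_m)_{m\in\NN}$ and $m\ge1$, define
$$ \LL_sv(m)=\alpha_mv_{m+1}-\beta_mv_m+\gamma_mv_{m-1}, $$
where
\begin{gather*}
\alpha_m=m^2(\mu+\sigma),\qquad\gamma_m=(m+2b)^2(\mu-\sigma),\\
\beta_m=\mu\big(2\mu^2-2b(b+1)-\sigma(\sigma-1)\big)=\alpha_m+\gamma_m-(s+1)(s+2)\mu .
\end{gather*}

\begin{proposition}\label{Prec}
For every $s\in\CC$, the sequence $v_m=I^\flat_m(s)$ satisfies $\LL_sv(m)=0$ for all $m\ge1$.
\end{proposition}

The proof depends on the following computation.

\begin{lemma}\label{Lchi}
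For $m\ge1$,
\begin{equation}\label{Lchieq}
\LL_s\chi_z(m)=\mu\,[P(z)\chi_z(m)+Q(z)\chi_{z+1}(m)],
\end{equation}
where
$$ P(z)=(2z-s-1)(2z-s-2),\qquad Q(z)=-4z(z+\nu)(z+2\nu)(\sigma-b-1-z). $$
\end{lemma}

\begin{proof} With $h=b+1+z$ we have, also for $m=1$,
$$ \frac{\chi_z(m\pm1)}{\chi_z(m)}=1\mp\frac{z(2\mu\pm1)}{(\mu\mp b)(\mu\pm h)},\qquad
\frac{\chi_{z+1}(m)}{\chi_z(m)}=\frac1{\mu^2-h^2}. $$
Setting $F(\mu)=(\mu-b)(\mu+\sigma)(2\mu+1)$, we obtain
$$ \frac{\LL_s\chi_z(m)}{\chi_z(m)}=(s+1)(s+2)\mu-z\Big[\frac{F(\mu)}{\mu+h}+\frac{F(-\mu)}{\mu-h}\Big]. $$
By division, the bracket equals $2(2s+3-2z)\mu+2\mu F(-h)/(\mu^2-h^2)$. Since $-2zF(-h)=Q(z)$, this is \eqref{Lchieq}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prec}]
By analytic continuation, it suffices to treat $s>3$. Take $0<c<1$. The functional equation of $\Gamma$ gives
$\Phi_s(z)Q(z)=-\Phi_s(z+1)P(z+1)$. Hence
$$ \int_{(c)}\Phi_s(z)\LL_s\chi_z(m)\,dz=\mu\Big(\int_{(c)}-\int_{(c+1)}\Big)\Phi_s(z)P(z)\chi_z(m)\,dz . $$
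For $m\ge2$, the left-hand side is $\LL_sv(m)$ by Lemma~\ref{Lbarnes}, and the right-hand side vanishes because
there is no pole between the two lines. For $m=1$, the left-hand side is $\alpha_1I_2-\beta_1I_1$. On the right we meet
the pole of $\Gamma(1-z)$ at $z=1$, which contributes
$$ \tfrac12\Phi_s(1)P(1)=4\nu^2(\sigma-b-1)=-\gamma_1I_0 . \qedhere $$
\end{proof}

We record some facts about the Wronskian $W_m=W_m(u,v)=u_mv_{m+1}-u_{m+1}v_m$. If $\LL_su=0$, then
\begin{equation}\label{green}
\alpha_mW_m=\gamma_mW_{m-1}+u_m\LL_sv(m).
\end{equation}
In particular, if also $\LL_sv=0$ and no $\alpha_m$ vanishes, then $W_m=\omega_mW_0$, where
\begin{equation}\label{omega}
\omega_m=\prod_{i=1}^m\frac{\gamma_i}{\alpha_i}=\frac{(2\nu)_m^2(b+1-\sigma)_m}{m!^2\,(b+1+\sigma)_m}
\sim\GG{b+1+\sigma}{2\nu,\ 2\nu,\ b+1-\sigma}\,m^{-2s-4};
\end{equation}
the last relation holds provided no $\gamma_m$ vanishes. Next, suppose $u_m\approx\mu^{-s-1}(A_u+B_u\mu^{-1}+\dots)$,
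and likewise for $v$. Then
\begin{equation}\label{Wlim}
\mu^{2s+4}\,W_m\to A_vB_u-A_uB_v .
\end{equation}

If no $\alpha_m$ vanishes, there is a unique solution $p=p(s)$ of $\LL_sp=0$ with $p_0=0$ and $p_1=1$. It is given by
\begin{equation}\label{pm}
p_m=\frac{(m)_{2\nu}^2}{(2\nu)!^2}\sum_{j=0}^{m-1}
\frac{(1-m)_j(m+2\nu)_j(\sigma+2\nu)_{2j}}{4^jj!\,(\nu+1)_j(2\nu+1)_j(\sigma+b+1)_j}.
\end{equation}
To see this, note that $\chi_{-2\nu-j}(m)=(-1)^j(m)_{2\nu}^2(1-m)_j(m+2\nu)_j$. So \eqref{pm} has the form
$\sum_jt_j\chi_{-2\nu-j}$, with
$$ t_jP(-2\nu-j)+t_{j+1}Q(-2\nu-j-1)=0 . $$
Since $Q(-2\nu)=0$, this sum is annihilated by $\LL_s$ in view of \eqref{Lchieq}.

\begin{proposition}\label{Prefl}
As meromorphic functions of $s$,
\begin{equation}\label{refl}
I_m(s)=\hat I_m(s)+C(s)p_m(s),\qquad\text{where }\ \hat I_m(s)=\frac{(\sigma^*+b)_m}{(\sigma+b)_m}I_m(s^*).
\end{equation}
Here $C\equiv0$ for even $n$, and for odd $n$
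\begin{equation}\label{Cs}
C(s)=\frac{(-1)^\nu\,8\pi^2\,(\sigma-2\nu)_{4\nu}}{16^\nu\,\Gamma(\nu)^2\,(\sigma-b)_{2\nu}\,\sin^2\pi\sigma}.
\end{equation}
\end{proposition}

\begin{proof} We may assume $s\notin\RR$. Let $\alpha^*_m,\gamma^*_m$ be the coefficients of $\LL_{s^*}$; its middle
coefficient is again $\beta_m$. The factor $g_m=(\sigma^*+b)_m/(\sigma+b)_m$ satisfies
\begin{equation}\label{gauge}
\alpha_mg_{m+1}=\alpha_m^*g_m,\qquad\gamma_mg_{m-1}=\gamma^*_mg_m .
\end{equation}
Hence $\LL_s\hat I=0$. As $\hat I_0=I_0=1$, \eqref{refl} holds with $C=I_1-\hat I_1=W_0(\hat I,I)$.
By \eqref{fields} and \eqref{asy},
$$ \hat I_m\approx\GG{\sigma+b}{\sigma^*+b}\mu^{-s-1}\big(A(s^*)+B(s^*)\mu^{-1}+\dots\big). $$
Comparing \eqref{omega} with \eqref{Wlim} now gives
$$ C(s)=\frac{\Gamma(2\nu)^2}{\sigma+b}\big[A(s)B(s^*)-A(s^*)B(s)\big]. $$

The substitution $s\mapsto s^*$ means $\xi\mapsto\frac12-\xi$. It leaves invariant each of the four products of two
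Pochhammer symbols in \eqref{ABe} and \eqref{ABo}. For even $n$ this yields $C=0$. For odd $n$, it multiplies
$\Gamma(\xi)^2/\Gamma(\xi+\frac12)^2$ by $\tan^2\pi\xi$, and the four Pochhammer symbols in \eqref{ABo} have product
$16^{-\nu}(\sigma-2\nu)_{4\nu}$. So the bracket equals
$$ -2\kappa^2\,\Gamma(\sigma-b)\Gamma(\sigma^*-b)\,16^{-\nu}(\sigma-2\nu)_{4\nu}\,(\cot^2\pi\xi-\tan^2\pi\xi). $$
It remains to insert
$$ \cot^2\pi\xi-\tan^2\pi\xi=\frac{4\cos\pi\sigma}{\sin^2\pi\sigma},\qquad
\Gamma(\sigma-b)\Gamma(\sigma^*-b)=\frac{(-1)^{\nu+1}\pi}{(\sigma-b)_{2b}\cos\pi\sigma}. \qedhere $$
\end{proof}

\section{The continuous Wallach set}\label{sec5}
\begin{theorem}\label{Tmain}
If $n$ is even, then $\WW_c=(-n,1-n)\cup[-2,\infty)$. If $n$ is odd, then, with $\EE_n$ as in \eqref{En},
\begin{multline*}
\WW_c=\{s\in\EE_n:\ I_1(s)>0\}\cup(-n-1,-n-\tfrac12)\\ \cup(-n,\tfrac12-n)\cup[1-n,\tfrac32-n)\cup[-2,\infty).
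\end{multline*}
\end{theorem}

The proof needs three lemmas, the first two of which will also serve for the discrete sets.
For real $s$, Theorem~\ref{Tasy} lets us choose the sign in
$$ u_m=\pm I_m^\flat(s) $$
so that $u_m>0$ for all large $m$. Then $\LL_su=0$, $A_u\ge0$, and $u_m\gtrsim m^{-s-2}$ for large $m$.
Moreover $u_0=0$ if $s\in\PP$, and $u_0=\pm1$ otherwise.

\begin{lemma}\label{Lmid}
Let $|\sigma|<b+1$ and $s<-2$.
\begin{itemize}
\item[(a)] If $u_m\ge0$ for all $m$, then either $-1<\sigma<2$, or $\sigma\in\{-1,2\}$ and $s\in\PP$.
\item[(b)] If $-1\le\sigma\le2$ and $u_0\ge0$, then $u_m>0$ for all $m\ge1$.
\end{itemize}
\end{lemma}

\begin{proof} Here $\alpha_m,\gamma_m>0$ for all $m\ge1$. The number $z=\frac s2+1$ lies in $(-2\nu,0)$, so $v=\chi_z$
and $\chi_{z+1}$ are positive for $m\ge1$. Since $P(z)=0$, Lemma~\ref{Lchi} gives
$$ \LL_sv=(\sigma+1)(\sigma-2)\,|z|(z+2\nu)\,\mu\,\chi_{z+1}. $$

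(a) As $v_0=0$, iterating \eqref{green} yields
$$ \frac{W_m}{\omega_m}=u_0v_1+\sum_{i=1}^m\frac{u_i\,\LL_sv(i)}{\alpha_i\omega_i}. $$
We have $A_v=0$ and $B_v=1$. By \eqref{omega} and \eqref{Wlim}, the left-hand side tends to a positive multiple of
$-A_u\le0$. This is impossible if $(\sigma+1)(\sigma-2)>0$, and it forces $u_0=0$ if $(\sigma+1)(\sigma-2)=0$.

(b) Now $\LL_sv\le0$. Suppose the claim fails, and take the largest $m\ge1$ with $u_m\le0$. Then $W_m<0$.
Whenever $m\ge1$, $u_m\le0$ and $W_m<0$, \eqref{green} gives $W_{m-1}<0$, whence $u_{m-1}v_m<u_mv_{m-1}\le0$.
Descending, we arrive at $u_0<0$, a contradiction.
\end{proof}

For $\sigma\le-b-1$, put
$$ J=\lfloor-\sigma-b\rfloor\ge1 . $$
Then $\gamma_m>0$ for all $m$, while $\alpha_m>0$ exactly when $m>J$.

\begin{lemma}\label{Lleft}
Let $\sigma\le-b-1$ and $u_m\ge0$ for all $m$. Then $s^*\ge-2$, with strict inequality if $n$ is odd.
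\end{lemma}

\begin{proof} Assume $s^*\le-2$. Let $v_m=\Gamma(\mu+\sigma^*)/\Gamma(\mu+\sigma)>0$ for $m>J$, and $v_J=0$.
The relations \eqref{gauge} hold for $v$ when $m>J$, except possibly the second one at $m=J+1$. There we have
instead $\gamma_mv_{m-1}=0\ge\gamma_m^*v_m$. Consequently
$$ \LL_sv(m)\ge(\alpha^*_m-\beta_m+\gamma^*_m)v_m=(s^*+1)(s^*+2)\mu v_m\ge0\qquad(m>J). $$
Since $W_J=u_Jv_{J+1}\ge0$, \eqref{green} shows that $W_m\ge0$ for all $m\ge J$. So $u_m/v_m$ is nonincreasing for $m>J$.
But $v_m\sim m^{1-2\sigma}$, so that $u_m/v_m\gtrsim m^{-s^*-2}$. This excludes $s^*<-2$.

If $s^*=-2$ and $n$ is odd, then $\sigma=2-2\nu$ is even and $A^\flat(s)\ne0$. In that case $u_m/v_m\asymp m$,
which is again impossible.
\end{proof}

\begin{lemma}\label{LpJ}
Let $n\ge5$ be odd and $s\in\EE_n$. Then $\sigma<-b-1$, $J$ is even, and $p_J(s)>0$.
\end{lemma}

\begin{proof} If $\nu$ is odd, then $1<\sigma+2\nu<\frac32$ and $J=\nu-1$. If $\nu$ is even, then
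$\sigma+2\nu=-2L\pm\eta$ with $L\in\NN$ and $0<\eta<\frac12$, and $J=\nu+2L$. This gives the first two claims.

Let $T_0,\dots,T_{J-1}$ be the terms of the sum in \eqref{pm} for $m=J$. Since $(1-J)_j/(\sigma+b+1)_j>0$, the sign of
$T_j$ is that of $(\sigma+2\nu)_{2j}$. So all terms are positive, except when $\sigma+2\nu=-2L-\eta$.

In that case $T_j>0$ for $j\le L$. Put $K=L+\nu$; there are $K-1$ further terms. For $j=L+i$ with $0\le i\le K-2$,
\begin{align*}
\Big|\frac{T_{j+1}}{T_j}\Big|&=\frac{J-1-j}{-\sigma-b-1-j}\cdot
\frac{(3K+i)\,|2i-\eta|\,(2i+1-\eta)}{4(j+1)(j+\nu+1)(j+2\nu+1)}\\
&\le\frac{(3K+i)\,|2i-\eta|\,(2i+1-\eta)}{4(i+1)(K+i)^2}.
\end{align*}
For $i=0$ this is at most $3/(16K)$. For $1\le i\le K$ it is at most $(3K+i)i/(K+i)^2\le1$.
Hence $\sum_{j>L}|T_j|\le\frac3{16}T_L$, and the whole sum is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By Theorem~\ref{Tasy}, $\WW_c$ is disjoint from $\PP$. If $s\notin\RR$, then $I_m(s)\sim A(s)\mu^{-s-1}$ with
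$A(s)\ne0$, and the argument of this expression has no limit modulo $2\pi$. So $\WW_c\subset\RR$.
By Lemma~\ref{Lpos}, $[-2,\infty)\subset\WW_c$. From now on let $s<-2$ and $s\notin\PP$.

\medskip

\emph{The range $\sigma\ge b+1$.} We show that $s\notin\WW_c$. If $-4<s<-2$, then $A(s)<0$ by \eqref{AB}.
If $s=-4$, then $A(s)=0$ and $B(s)<0$. In both cases $I_m(s)<0$ for large~$m$.

Let $s<-4$, and suppose that $u_m=I_m(s)>0$ for all $m$. Put $\lambda_m=m(m+2b)=\chi_{-1}(m)$,
$N=\lfloor\sigma-b\rfloor$ and $v_m=\lambda_m-\lambda_N$. For $m>N$ we have $\alpha_m,\gamma_m,v_m>0$.
By Lemma~\ref{Lchi} and the second formula for $\beta_m$,
$$ \mu^{-1}\LL_sv(m)=(s+3)(s+4)v_m+4b(2b-1)(\sigma-b)-(8b-4\sigma-2)\lambda_N . $$
Here $8b-4\sigma-2=-4s-10>0$ and $\lambda_N\le(\sigma-b)(\sigma+b)$, while
$$ 4b(2b-1)-(8b-4\sigma-2)(\sigma+b)=(\sigma-b)(4\sigma+2)\ge0 . $$
So $\LL_sv(m)\ge0$ for $m>N$. As $W_N=u_Nv_{N+1}>0$, \eqref{green} shows that $u_m/v_m$ decreases for $m>N$.
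Thus $u_m=O(m^2)$, contradicting $u_m\gtrsim m^{-s-2}$.

\medskip

\emph{The range $|\sigma|<b+1$.} By Lemma~\ref{Lmid}, $s\in\WW_c$ if and only if $-1<\sigma<2$ and $I_m(s)>0$ for
large $m$. So let $-1<\sigma<2$.

For even $n$, \eqref{ABe} shows that $A(s)$ has the sign $(-1)^{\lfloor\sigma\rfloor}$. This leaves $0<\sigma<1$.

For odd $n$, \eqref{ABo} shows that $A(s)$ has the sign of $(-1)^{\lfloor\sigma+1/2\rfloor}\sigma(1-\sigma)$.
At $\sigma=1$ we have $A(s)=0$ and $B(s)=2\kappa b\,\nu!/\sqrt\pi>0$. This leaves
$\sigma\in(-1,-\frac12)\cup(0,\frac12)\cup[1,\frac32)$. (For $n=3$, the last of these intervals corresponds to a part of
$[-2,\infty)$, and the first one to $\EE_3$.)

\medskip

\emph{The range $\sigma\le-b-1$: necessity.} Let $s\in\WW_c$. By Lemma~\ref{Lleft}, $s^*\ge-2$. Equality would put $s$
in $\PP$, so $s^*>-2$, that is, $\sigma<2-2\nu$. Also $-\sigma-b$ is not an integer. By Lemma~\ref{Lpos},
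\begin{equation}\label{signhat}
\hat I_m(s)\ \text{ has the sign }\ (-1)^{\min(m,J+1)} .
\end{equation}
Thus $C(s)=I_1(s)-\hat I_1(s)>0$, and $n$ must be odd. In \eqref{Cs} we have $(\sigma-b)_{2\nu}>0$, while
$(\sigma-2\nu)_{4\nu}$ is positive for $\sigma<1-2\nu$ and negative for $1-2\nu<\sigma<2-2\nu$. Hence either
$\nu$ is even and $\sigma<1-2\nu$, or $\nu$ is odd and $1-2\nu<\sigma<2-2\nu$.

Furthermore, $(\xi)_\nu(\xi+\frac12-\nu)_\nu>0$ for $\sigma<2-2\nu$. By \eqref{ABo}, $A(s)$ therefore has the sign of
$\Gamma(\sigma-b)$, which is $(-1)^J$. So $J$ is even. These conditions together say that $s\in\EE_n$, and of course
$I_1(s)>0$.

\medskip

\emph{The range $\sigma\le-b-1$: sufficiency.} Let $n\ge5$, $s\in\EE_n$ and $I_1(s)>0$. As just seen, \eqref{signhat}
holds, $J$ is even, $C(s)>0$ and $A(s)>0$.

For $m>J$ we have $\omega_m>0$, so $W_m(\hat I,I)=C(s)\omega_m>0$. Since $\hat I_m<0$ for these $m$, the quotient
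$I_m/\hat I_m$ increases for $m>J$. It is negative for large $m$, hence for all $m>J$. Thus $I_m>0$ for $m>J$.
Next, $I_J=\hat I_J+Cp_J>0$ by \eqref{signhat} and Lemma~\ref{LpJ}.

It remains to join the positive pairs $I_0,I_1$ and $I_J,I_{J+1}$. For $1\le m\le J$ the recurrence reads
$$ |\alpha_m|I_{m+1}+\beta_mI_m=\gamma_mI_{m-1}. $$
As $\beta_m/\mu$ increases with $m$, there is $M\in\{0,\dots,J\}$ such that $\beta_m\le0$ for $1\le m\le M$ and
$\beta_m>0$ for $M<m\le J$. Induction upwards from $I_0,I_1$ gives $I_m>0$ for $m\le M+1$. Induction downwards from
$I_{J+1},I_J$ gives $I_m>0$ for $m\ge M$. So $s\in\WW_c$.
\end{proof}

We now make the condition on $I_1$ explicit.

\begin{corollary}\label{Cexpl}
Let $n$ be odd. A point $s\in\EE_n$ belongs to $\WW_c$ if and only if
\begin{equation}\label{ineq}
I_1(s^*)\sin^2\pi s<R(s^*),\qquad
R(t):=\frac{8\pi^2\,|(t+1)_{2n-2}|}{4^{n-1}\,\Gamma(\frac{n-1}2)^2\,(t+1+\frac n2)_{n-1}} .
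\end{equation}
For $n\equiv1\pmod4$, $\WW_c$ contains a punctured neighbourhood of each point of $1-2n-2\NN$, and all but a bounded
part of $\EE_n$. Consequently, $\inf\WW_c$ equals $-n$ for even $n$, $2-2n$ for $n\equiv3\pmod4$, and $-\infty$ for
$n\equiv1\pmod 4$.
\end{corollary}

\begin{proof} On $\EE_n$ we have $C(s)>0$; for $n=3$ this is seen directly from \eqref{Cs}. So \eqref{ineq} is just the
inequality $\hat I_1(s)+C(s)>0$, rewritten by means of
$$ (\sigma-2\nu)_{4\nu}=(s^*+1)_{4\nu},\qquad
(\sigma-b)_{2\nu}\,\frac{\sigma^*+b}{|\sigma+b|}=(\sigma^*-b)_{2\nu}. $$
As $s$ tends to an integer within $\EE_n$, the left-hand side of \eqref{ineq} has a double zero, and the right-hand side
at most a simple one. So \eqref{ineq} holds near such integers. For $n\equiv1\pmod4$ we have $s^*>-\frac12$, hence
$I_1(s^*)\le1$, and $R(t)$ increases to $+\infty$ for $t>-1$.
\end{proof}

\begin{remark}
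In \eqref{ineq}, $s^*>-\frac32$, so $I_1(s^*)$ is given by the convergent integrals \eqref{Im} and \eqref{parts}.
For $n=5$ we have $R(-\frac12)>6$, and so all of $\EE_5$ lies in $\WW_c$. On the other hand, Stirling's formula gives
$R(-\frac12)=(16/27)^\nu\nu^{O(1)}$, while $U_1(t)\ge t$ gives $I_1(-\frac12)\ge n/(n+1)$. Hence \eqref{ineq} fails on a
part of $\EE_n$ for all large $n\equiv1\pmod4$.
\end{remark}

\section{The discrete Wallach sets}\label{sec6}
For $k\ge1$, let $\WW_d^k$ consist of those $s$ with $d(s)=k$ for which the numbers $I^\flat_m(s)$ are all nonnegative or
all nonpositive. Thus we use the leading Laurent coefficients, and, as in \cite{Mo}, we allow some of them to vanish. Set
$$ \DD_n=\{s\in-\tfrac{3n}2-\NN:\ s\le3-2n\}. $$

\begin{theorem}\label{Tdisc}
If $n$ is even, then $\WW_d^1$ consists of $\DD_n$ and of those of the points
$$ -n-1,\quad-n,\quad1-n,\quad2-n $$
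that are less than $-2$. If $n$ is odd, then $\WW_d^1$ consists of $\DD_n$ and of those of the points
$$ 2-2n,\quad-n-1,\quad-n-\tfrac12,\quad-n,\quad\tfrac12-n,\quad\tfrac32-n $$
that are less than $-2$, and $\WW_d^2=1-2n-\NN$. All other $\WW_d^k$ are empty.

For $s\in\DD_n$, $I^\flat_m(s)$ vanishes exactly when $m\le1-\frac{3n}2-s$. At the other points listed,
it vanishes only for $m=0$.
\end{theorem}

The assertions for $k\ge2$ are due to Morav\'\i k \cite{Mo}; we include the short proof.

\begin{proof} Let $s\in\PP$, so that $\sigma\le b$ and $s<-2$. If $\sigma>-b-1$, then $d(s)=1$. By Lemma~\ref{Lmid},
$s\in\WW_d^1$ if and only if $-1\le\sigma\le2$, and then $u_m>0$ for $m\ge1$. These are the points listed in
$[-n-1,2-n]$.

Let $\sigma\le-b-1$. By Lemma~\ref{Lleft}, only $s\in\DD_n$ and, for odd $n$, the integers $s\le2-2n$ remain to be
examined.

If $s\in\DD_n$, then $\sigma=-b-J$. For $m\le J$, all terms on the right of \eqref{refl} are regular at $s$, so
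$I^\flat_m(s)=0$. The residues of $\hat I_m$ at $s$ also vanish for $m\le J$ and solve the recurrence. For $m>J$ they
have the sign $(-1)^J$, by Lemma~\ref{Lpos}. Since $\alpha_m\ne0$ for $m>J$, the solutions vanishing for $m\le J$ form a
one-dimensional space. So $I^\flat(s)$ is a nonzero multiple of this sequence of residues.

Finally, let $n$ be odd and let $\sigma\le1-2\nu$ be an integer. No $\alpha_m$ vanishes, so $I^\flat(s)$ is a nonzero
multiple of $p(s)$. If $\sigma\le-2\nu$, the nonzero terms in \eqref{pm} have $2j\le-\sigma-2\nu$. For these,
$(\sigma+2\nu)_{2j}>0$ and $(\sigma+b+1)_j$ has the sign $(-1)^j$. Hence $p_m>0$ for all $m\ge1$.

If $\sigma=1-2\nu$, all terms in \eqref{pm} are positive as long as $m\le J+1$. Here $s^*=-1$, so
$\hat I_m=g_m$, which has constant sign for $m>J$ and is of exact order $m^{-s-1}$. For $m>J$ the Wronskian
$W_m(\hat I,p)=\omega_m$ has constant sign as well, so $p_m/\hat I_m$ is strictly monotone. It tends to $0$, because
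$A^\flat(s)=0$. Therefore $p_m$ has the sign of $p_{J+1}>0$ for all $m>J$.
\end{proof}

The recurrence also answers Question~2 of \cite{BEY}, where the first two pairs below were observed.

\begin{theorem}\label{Tcoin}
Let $s_1\ne s_2$ be complex numbers. The sequences $(I^\flat_m(s_1))_{m\ge1}$ and $(I^\flat_m(s_2))_{m\ge1}$ are
proportional if and only if $\{s_1,s_2\}$ is one of the pairs
$$ \{-1,-2\},\qquad\{-n,-n-1\},\qquad\text{or, for odd $n$,}\quad\{1-2n,-2n\}. $$
They are then multiples of $1$, $(m)_{n-1}$ and $(m)_{n-1}^2$, respectively.
\end{theorem}

\begin{proof} Suppose that both are multiples of $v$; then $v_m\ne0$ for large $m$. For $m\ge2$, $\LL_sv(m)$ is a
polynomial in $\sigma$ of degree at most two, which vanishes at $\sigma_1$ and $\sigma_2$. It therefore equals
$\mu v_m(\sigma-\sigma_1)(\sigma-\sigma_2)$. Comparing coefficients gives
$$ m^2v_{m+1}=G(\mu)v_m,\qquad(m+2b)^2v_{m-1}=G(-\mu)v_m, $$
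where
$$ G(\mu)=\mu^2-\tfrac12(\sigma_1+\sigma_2-1)\mu+\tfrac12\sigma_1\sigma_2-b(b+1). $$
Hence $G(\mu)G(-\mu-1)=(\mu-b)^2(\mu+b+1)^2$ identically. So $G$ is one of
$$ (\mu-b)^2,\qquad(\mu-b)(\mu+b+1),\qquad(\mu+b+1)^2 . $$
These correspond to $\{\sigma_1,\sigma_2\}=\{2b,2b+1\}$, $\{0,-1\}$, $\{-2\nu,-2\nu-1\}$, and to the three sequences
in the statement. For even $n$ the third pair lies in $\DD_n$, where $I_1^\flat=0$, so it is excluded.

Conversely, the first pair occurs by Lemma~\ref{Lpos}. For the other two, $I^\flat$ is a multiple of $p$.
If $\sigma\in\{0,-1\}$, then $P(-\nu)=Q(-\nu)=0$, so $p$ is a multiple of $\chi_{-\nu}(m)=(m)_{2\nu}$.
If $n$ is odd and $\sigma\in\{-2\nu,-2\nu-1\}$, the sum in \eqref{pm} reduces to its first term.
\end{proof}

\section{The Dirichlet space as a limit}\label{sec7}
For $s\in\WW_c$, let $\HH_s$ be the space of \Hh functions for which the norm in \eqref{norm} is finite. Its reproducing
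kernel is $K_s$. Theorems~\ref{Tasy} and~\ref{Tmain} show that $I_m(s)\asymp(m+1)^{-s-1}$ for every $s\in\WW_c$, with
two exceptions: for $s=-2$, and for $s=1-n$ with $n$ odd, $I_m(s)\asymp(m+1)^{-s-2}$. This identifies all the spaces
$\HH_s$ up to equivalence of norms.

The Moebius invariant seminorm of \cite{BEY} and its kernel are
$$ \|f\|_\circ^2=\sum_{m\ge1}I^\flat_m(-n)\|f_m\|^2_\pbn,\qquad
K_\circ(x,y)=\sum_{m\ge1}\frac{S_m(|x|^2)S_m(|y|^2)}{I^\flat_m(-n)}Z_m(x,y). $$
They were obtained there by analytic continuation in each degree separately. They are in fact limits of the norms and
kernels of Hilbert spaces.

\begin{theorem} For $-n<s<\frac12-n$ the kernel $K_s$ is positive definite. For every \Hh function $f$,
$$ \lim_{s\searrow-n}(s+n)\|f\|_s^2=\|f\|^2_\circ\in[0,+\infty], $$
and $(K_s-1)/(s+n)\to K_\circ$ locally uniformly on $\bn\times\bn$ as $s\searrow-n$.
\end{theorem}

\begin{proof} The first claim is contained in Theorem~\ref{Tmain}. Let $0<\sigma\le\frac18$. Formula \eqref{cont} with
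$c=\frac14$ gives
$$ \sigma I_m(s)=\sigma A(s)\mu^{-s-1}+O(m^{-s-2}) $$
uniformly in $s$. The function $\sigma A(s)$, and each $\sigma I_m(s)$ with $m\ge1$, extends to a positive continuous
function on $0\le\sigma\le\frac18$, by \eqref{ABe}, \eqref{ABo} and Theorems~\ref{Tmain} and~\ref{Tdisc}. Hence
$$ 1\lesssim\sigma I_m(s)\lesssim m^{n-1}\asymp I^\flat_m(-n) $$
uniformly in $s$ and $m\ge1$. The limit of the norms follows from dominated convergence if $\|f\|_\circ<\infty$, and from
Fatou's lemma otherwise. The limit of the kernels follows from dominated convergence, since $S_m(t)\le S_m(0)$ grows
polynomially in $m$ and $|Z_m(x,y)|\lesssim m^{n-2}|x|^m|y|^m$.
\end{proof}

\section{Concluding remarks}\label{sec8}
For $n=4$ the results can be checked by hand. There $S_m(t)=1+\frac m2(1-t)$, and \eqref{Im} gives
$$ I_m(s)=\frac{(m+2)!}{4\,(s+3)_{m+2}}\big[m(s+2)(s+5)+2(s+3)(s+4)\big]. $$
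This is positive and finite for all $m$ exactly when $s\in(-4,-3)\cup[-2,\infty)$. For $n=3$, Theorem~\ref{Tmain} gives
$\WW_c=(-4,-\frac72)\cup(-3,-\frac52)\cup[-2,\infty)$.

Two matters are left open. First, where \eqref{ineq} is a real restriction, some endpoints of $\WW_c$ are zeros of $I_1$,
and we have no closed expression for them.

Second, at a pole $s\in\PP$ one may give a meaning to $K_s$ by putting $1/\infty=0$. By Theorem~\ref{Tasy}, the resulting
kernel has finite rank. So $\WW_c$ is precisely the set of $s$ for which $K_s$ is a positive definite kernel of infinite
rank, but we have not classified the degenerate kernels. They depend on which $I_m$ happen to be regular at $s$, and this
is a matter of arithmetic: for instance, $p_2(s)=0$ exactly when $\sigma(\sigma-1)=n$, which occurs at the pole $s=-8$
for $n=6$.

\medskip

{\bf Question.} For which $s\in\PP$ is the finite rank kernel $K_s$ positive definite?

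\end{document}
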